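\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}

\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{Real flow roots beyond six and the kernel space of the Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $Q$ a real number, we study the average of the flow polynomial $F(G,Q)$ over cubic graphs. Jacobsen and Salas conjectured that $F(G,Q)>0$ for every bridgeless graph $G$ and every real $Q\geq 6$. We prove that this is false: for every non-integer $Q$ with $2<Q<4+2\sqrt2=6.828\ldots$, some $3$-connected cubic graph has $F(G,Q)<0$. It follows that real flow roots are dense in $[32/27,\,4+2\sqrt2]$. In particular they accumulate from both sides at $6$, the value in Seymour's six-flow theorem. The main idea is to keep the terms lying in the \emph{kernel space}, which disappear when $Q$ is an integer. After averaging, these terms produce the branching of the $Q$-th power of the Airy function at its first zero. This branching makes the average grow faster than the number of flows would suggest, and forces it to change sign.
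\end{abstract}

\section{Introduction}

All graphs below are finite and may have loops and multiple edges. We write $F(G,Q)$ for the flow polynomial of $G$. When $Q$ is a positive integer, it counts the nowhere-zero $\mathbb{Z}/Q$-flows on $G$. A \emph{flow root} is a zero of the flow polynomial of a bridgeless graph.

Our motivation is the search for a real-variable form of the nowhere-zero flow theorems. Welsh conjectured that $F(G,Q)>0$ for all bridgeless $G$ and all real $Q>4$ (see \cite{Jackson}). Haggard, Pearce and Royle \cite{HPR} found a counterexample and proposed the range $Q\geq5$, which would contain Tutte's five-flow conjecture. Jacobsen and Salas \cite{JS1} disproved this in turn, and conjectured that
\[
F(G,Q)>0\quad\text{for every bridgeless graph $G$ and every real $Q\geq6$}
\]
(see also the survey \cite{Dong}). For integer $Q$ this is Seymour's theorem \cite{Seymour}. As far as we know, no real flow root larger than $6$ has been found before. In this paper we show that there are many.

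The flow polynomial is a partition function of the Potts model, and it can be computed from the following bilinear form.

\begin{definition}
For a finite set $V$, let $S(V)$ be the real vector space with basis the partitions of $V$. Put $\langle\pi,\pi'\rangle_Q=Q^{|\pi\vee\pi'|}$, where $|\pi\vee\pi'|$ is the number of blocks of the finest common coarsening of $\pi$ and $\pi'$. The \emph{kernel space} $\mathrm{K}_Q(V)$ is the kernel of this form.
\end{definition}

\noindent If $Q$ is a positive integer, $\mathrm{K}_Q(V)$ corresponds to using more than $Q$ colors. Only the quotient $S(V)/\mathrm{K}_Q(V)$, which is positive definite, takes part in the counting of flows. If $Q$ is not an integer, the kernel space is zero and the discarded terms come back.

To measure their effect, take $2N$ labelled vertices, each carrying three labelled half-edges. Each of the $(6N-1)!!$ pairings of the half-edges gives a cubic graph. Let $\mu_N(Q)$ be the average of $F(G,Q)$ over these pairings, with $\mu_0=1$. Our main result separates the two kinds of values of $Q$.

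\begin{theorem}\label{main}
Let $2<Q<4+2\sqrt2$.
\begin{enumerate}
\item If $Q$ is an integer, then $\displaystyle\lim_{N\to\infty}\mu_N(Q)^{1/N}=\frac{(Q-2)^2}{Q-1}<4$.
\item If $Q$ is not an integer, then $\displaystyle\limsup_{N\to\infty}|\mu_N(Q)|^{1/N}=4$, and $\mu_N(Q)<0$ for infinitely many $N$.
\end{enumerate}
\end{theorem}

A few words on related work are in order. Santharoubane \cite{San} studied the kernel of the natural form on the skein module of a ball with marked points, that is, the part which the $\mathrm{SU}(2)$-TQFT discards. He identified it with a classical object and used it to detect exponential growth at nearby values of the parameter. We take from him the notion of kernel space, with the space $S(V)$ in place of the skein module and the integers in place of roots of unity. We do not use his theorem itself.

It is known that cancellations at degenerate parameters influence zeros. For planar graphs and the Beraha numbers this goes back to Baxter and Saleur (see \cite{Saleur}), and Mactabi \cite{Mactabi} has recently shown that every non-integer Beraha number is an accumulation point of real chromatic roots of plane triangulations. Jacobsen and Salas \cite{JS2} observed that the integers play the same role for non-planar strips. The Gaussian model of Section \ref{gauss} is the zero-dimensional case of the cubic field theory of the Potts model \cite{ZW}. The large orders of that theory were studied at $Q=1$, by non-rigorous methods, in \cite{HRW}.

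\medskip

As a first application, the conjecture of Jacobsen and Salas is false.

\begin{corollary}\label{cor1}
For every non-integer $Q$ with $2<Q<4+2\sqrt2$, there is a simple $3$-connected cubic graph $G$ with $F(G,Q)<0$. Consequently, for every $\varepsilon>0$, each of the intervals
\[
(6-\varepsilon,6),\qquad(6,6+\varepsilon),\qquad(4+2\sqrt2-\varepsilon,\,7)
\]
contains a flow root of such a graph.
\end{corollary}

Wakelin proved that $1$ is the only real flow root in $(-\infty,32/27]$. By planar duality, a theorem of Thomassen \cite{Thomassen} shows that real flow roots are dense in $[32/27,3]$. Both results are stated in \cite[Section 3]{Jackson}. Our second application continues this description up to $4+2\sqrt2$.

\begin{corollary}\label{cor2}
The closure of the set of real flow roots meets $(-\infty,4+2\sqrt2]$ exactly in $\{1\}\cup[32/27,\,4+2\sqrt2]$.
\end{corollary}

To prove Theorem \ref{main}, we show that the numbers $\mu_N(Q)$ are, up to explicit positive factors, the Taylor coefficients at $u=1$ of a function $b(u)$ built from $\Ai^Q$, where $\Ai$ is the Airy function. The function $b$ is holomorphic outside the half-lines $u\leq0$ and $u\geq Q^2/(Q-2)^2$. When $Q$ is not an integer it is singular at $u=0$, because $\Ai^Q$ is not entire. For $Q<4+2\sqrt2$ this singularity is the nearest one to $u=1$. It lies to the left of $1$, so the coefficients cannot all be nonnegative.

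\medskip

Section 2 describes the kernel space and computes $\mu_N(Q)$ for integer $Q$, with the outcome recorded in Conclusion 1. Section 3 constructs the function $b$ for every real $Q>2$ and ends with Conclusion 2. Section 4 proves Theorem \ref{main} for integer $Q$. Section 5 treats the remaining values and deduces the two corollaries. Section 6 compares our results with those of \cite{JS1} and says what is left open.

\section{Flows and the kernel space}

\subsection{Review of the flow polynomial}\label{review}

For a graph $G=(V,E)$ and $E'\subset E$, let $\pi_{E'}$ be the partition of $V$ into the connected components of $(V,E')$. Then
\begin{equation}\label{subset}
F(G,Q)=\sum_{E'\subset E}(-1)^{|E\setminus E'|}\,Q^{|E'|-|V|+|\pi_{E'}|}.
\end{equation}
We use the following standard facts, for which we refer to \cite{Jackson}.
\begin{itemize}
\item If $G$ has a bridge then $F(G,\cdot)=0$. Otherwise $F(G,\cdot)$ is a monic polynomial with integer coefficients.
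\item $F$ is multiplicative under disjoint union and is unchanged by subdividing an edge. A loop contributes a factor $Q-1$.
\item If a connected bridgeless graph $G$ has an edge cut of size two, and $G_1,G_2$ are obtained by contracting one side or the other, then $F(G,Q)=F(G_1,Q)F(G_2,Q)/(Q-1)$.
\item If $G$ is bridgeless then $F(G,Q)>0$ for every integer $Q\geq6$ (see \cite{Seymour}).
\end{itemize}

\subsection{The kernel space}

Let $(e_\pi)$ be the basis of $S(V)$ defined by $\pi=\sum_{\pi'}e_{\pi'}$, the sum being over all coarsenings $\pi'$ of $\pi$, including $\pi$ itself. The next lemma is classical.

\begin{lemma}\label{orth}
The basis $(e_\pi)$ is orthogonal, and $\langle e_\pi,e_\pi\rangle_Q=k!\binom Qk$ if $\pi$ has $k$ blocks. In particular, for a positive integer $Q$, the space $\mathrm{K}_Q(V)$ is spanned by the $e_\pi$ with more than $Q$ blocks.
\end{lemma}

\begin{proof}
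Both sides are polynomials in $Q$, so we may take $Q$ to be a positive integer. Send $\pi$ to the indicator function of the colorings $c:V\to\{1,\dots,Q\}$ which are constant on each block. The form becomes the standard scalar product of functions. The vector $e_\pi$ becomes the indicator function of the colorings whose nonempty color classes are exactly the blocks of $\pi$.
\end{proof}

By \eqref{subset}, $Q^{|V|}F(G,Q)$ is the pairing of $\sum_{E'}(-1)^{|E\setminus E'|}Q^{|E'|}\pi_{E'}$ with the partition into singletons. For a positive integer $Q$ we may compute this pairing in the quotient by the kernel space. This gives
\begin{equation}\label{potts}
F(G,Q)=Q^{-|V|}\sum_{c:V\to\{1,\dots,Q\}}\ \prod_{vv'\in E}\bigl(Q\,\delta_{c(v),c(v')}-1\bigr).
\end{equation}

\subsection{The Gaussian model at integer values}\label{gauss}

In this subsection $Q\geq3$ is an integer. Let $h=(h_1,\dots,h_Q)$ be the centered Gaussian vector with covariance $\E[h_ih_j]=Q\delta_{ij}-1$. It is supported on the hyperplane $\sum h_j=0$. Put
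\[
X=\frac1Q\sum_{j=1}^Qh_j^3 .
\]
The odd moments of $X$ vanish. Expanding $X^{2N}$ and applying Wick's formula and \eqref{potts}, we get
\begin{equation}\label{wick}
\E[X^{2N}]=(6N-1)!!\;\mu_N(Q).
\end{equation}
From now on we write
\[
y(\lambda)=2\sqrt\pi\,\Ai(\lambda)\qquad\text{and, for $x>0$,}\qquad w=\frac{x^3}{3Q^2}.
\]

\begin{proposition}\label{fourier}
There is a constant $C_Q>0$ such that, for all $x>0$,
\[
\int_\R y(\lambda)^Qe^{x\lambda}\,d\lambda=C_Q\,x^{(1-Q)/2}e^{w}\;\E\bigl[e^{i\theta X}\bigr],\qquad\theta=(216\,w)^{-1/2}.
\]
\end{proposition}

\begin{proof}
Put $c=x/Q$. Moving the contour of the Airy integral to $\R+ic$ gives
\[
e^{c\lambda}\Ai(\lambda)=\frac1{2\pi}\int_\R\exp\Bigl(\frac{ip^3}3-cp^2-ic^2p+\frac{c^3}3\Bigr)e^{i\lambda p}\,dp .
\]
This is a Schwartz function of $\lambda$. Since $Qc^3/3=w$, the integral of its $Q$-th power is
\[
(2\pi)^{1-Q}e^{w}\int_{p_1+\dots+p_Q=0}\exp\Bigl(-c\sum_jp_j^2+\frac i3\sum_jp_j^3\Bigr)dp_1\cdots dp_{Q-1}.
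\]
The Gaussian weight has total mass proportional to $x^{(1-Q)/2}$. Once normalized, it is the law of $p=h/\sqrt{2x}$. Finally $\frac13\sum p_j^3=\frac Q3(2x)^{-3/2}X=\theta X$.
\end{proof}

Since $\Ai$ is bounded on $\R$, the range $\lambda\leq1$ contributes $O(e^x)$ to the integral. Since $X$ has moments of all orders, its characteristic function has a Taylor expansion of every order at $0$. With \eqref{wick} we obtain the following.

\paragraph{Conclusion 1} For every integer $Q\geq3$, we have the asymptotic expansion as $x\to+\infty$
\[
\int_1^\infty y(\lambda)^Qe^{x\lambda}\,d\lambda\ \sim\ C_Q\,x^{(1-Q)/2}e^w\sum_{N\geq0}(-1)^N\frac{(6N-1)!!\;\mu_N(Q)}{(2N)!\;216^N}\,w^{-N}.
\]

\section{Powers of the Airy function}

In this section $Q>2$ is any real number. We recall that the zeros of $\Ai$ are negative and simple, and that $\Ai$ is positive to the right of the largest one, which we call $\lambda_1$. Thus $y^Q$ is defined on $(\lambda_1,\infty)$.

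\subsection{General definitions}

For $\lambda>0$ put $\zeta=\frac23\lambda^{3/2}$. We start from the classical formula (see \cite[9.5.8]{DLMF})
\[
y(\lambda)=\lambda^{-1/4}e^{-\zeta}A(\zeta),\qquad A(\zeta)=\frac1{\Gamma(5/6)}\int_0^\infty e^{-t}t^{-1/6}\Bigl(1+\frac t{2\zeta}\Bigr)^{-1/6}dt .
\]
A Gamma variable of parameter $5/6$ is the product of a Beta variable of parameters $(5/6,1/6)$ and an independent exponential variable of mean $1$. Hence
\[
A(\zeta)=\zeta\int_0^\infty e^{-\eta\zeta}H(\eta)\,d\eta,\qquad H(\eta)=\frac1{2\pi}\int_0^1t^{-1/6}(1-t)^{-5/6}\Bigl(1+\frac{t\eta}2\Bigr)^{-1/6}dt .
\]
The function $H$ is holomorphic on $\Omega=\C\setminus(-\infty,-2]$, and it decreases from $1$ to $0$ on $[0,\infty)$. So $\rho=-H'$ is a probability density on $[0,\infty)$, and its Laplace transform is $1-A$.

The set $\Omega$ is star-shaped about $0$. Integrating along segments, we define on $\Omega$
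\[
R_0=1,\qquad R_k(\eta)=\int_0^\eta\rho(t)R_{k-1}(\eta-t)\,dt,
\]
and we set
\begin{equation}\label{defg}
g(a)=\sum_{k\geq0}(-1)^k\binom Qk R_k\bigl(Q(a-1)\bigr).
\end{equation}

\begin{lemma}\label{lemg}
The function $g$ is holomorphic on $\C\setminus(-\infty,1-2/Q]$ and bounded on $[1,\infty)$. We have $g(1)=1$, and the Taylor coefficients of $g$ at $1$ are polynomials in $Q$. For all $\lambda>0$,
\begin{equation}\label{rep}
y(\lambda)^Q=Q\zeta\,\lambda^{-Q/4}\int_1^\infty g(a)\,e^{-aQ\zeta}\,da .
\end{equation}
\end{lemma}

\begin{proof}
Since $Q>0$, we have $\sum_k\bigl|\binom Qk\bigr|<\infty$. By induction, $|R_k(\eta)|\leq(M|\eta|)^k/k!$, where $M$ is the maximum of $|\rho|$ on the segment $[0,\eta]$. So the series \eqref{defg} converges locally uniformly where $Q(a-1)\in\Omega$. As $R_k$ vanishes to order $k$ at $0$, each Taylor coefficient of $g$ at $1$ involves finitely many terms and is a polynomial in $Q$.

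On $[0,\infty)$, the function $R_k$ is the distribution function of a sum of $k$ independent variables with density $\rho$. Hence $0\leq R_k\leq1$ there, so $g$ is bounded on $[1,\infty)$, and
\[
(1-A(\zeta))^k=\zeta\int_0^\infty e^{-\eta\zeta}R_k(\eta)\,d\eta .
\]
We insert this in the binomial series $A^Q=\sum_k(-1)^k\binom Qk(1-A)^k$ and put $\eta=Q(a-1)$. This gives \eqref{rep}.
\end{proof}

\begin{remark}\label{kernelremark}
Up to the factors $k!$, the coefficients $\binom Qk$ in \eqref{defg} are the norms of Lemma \ref{orth}. For integer $Q$, the terms with $k>Q$ are those of the kernel space. They vanish, and $A^Q$ is a polynomial in $1-A$. For other values of $Q$ these terms are present, and they make the binomial series singular at $A=0$, that is, at the zeros of $\Ai$. Proposition \ref{sing} will transfer this singularity to the numbers $\mu_N(Q)$.
\end{remark}

\subsection{Explicit formulas}

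We put
\[
\kappa=4-\frac Q2,\qquad P(\sigma)=3\sigma^2-2\sigma^3,\qquad\Phi(a,s)=3s^2-2as^3=\frac{P(as)}{a^2}.
\]
Note that $\Phi\leq1$ for $a\geq1$ and $s>0$. We need the image of the measure $g(a)s^\kappa\,da\,ds$ under $\Phi$.

Consider the function
\[
\sigma(t)=\frac12+\cos\Bigl(\frac\pi3-\frac23\arcsin t\Bigr).
\]
It is holomorphic on the simply connected domain $\C\setminus\bigl((-\infty,-1]\cup[1,\infty)\bigr)$. It maps $[-1,1]$ increasingly onto $[0,3/2]$, with $\sigma(0)=1$ and $\sigma'(0)=1/\sqrt3$. The triple angle formula gives $P(\sigma(t))=1-t^2$, so $\sigma$ has no zero in this domain. Therefore $\sigma(t)^\kappa\sigma'(t)$ is holomorphic there, with the branch fixed by $\sigma(0)^\kappa=1$. We write its even part as $\omega(t^2)$, where $\omega$ is holomorphic on $\C\setminus[1,\infty)$.

We now define
\begin{equation}\label{defb}
b(u)=\frac1{2u}\int_{-1}^1g(a)\,a^{-\kappa}\,\omega\bigl(\tau^2(1-u)\bigr)\,d\tau,\qquad\text{where }a=\sqrt{\tau^2+\frac{1-\tau^2}u},
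\end{equation}
using the principal square root. For $0<u\leq1$ we put $B(u)=\sqrt{1-u}\;b(u)$.

\begin{proposition}\label{propb}
Let $u_Q=Q^2/(Q-2)^2$.
\begin{enumerate}
\item The function $b$ is holomorphic on $D_Q=\C\setminus\bigl((-\infty,0]\cup[u_Q,\infty)\bigr)$.
\item Write $b(u)=\sum_{N\geq0}\beta_N(Q)(u-1)^N$ near $u=1$. Then each $\beta_N$ is a polynomial in $Q$, and $\beta_0=1/\sqrt3$.
\item For every function $\psi$ on $(0,1]$ for which the left side converges absolutely,
\begin{equation}\label{push}
\iint_{a\geq1,\ s>0,\ \Phi>0}g(a)\,s^\kappa\,\psi\bigl(\Phi(a,s)\bigr)\,da\,ds=\int_0^1\psi(u)B(u)\,du .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u\in D_Q$ and $\tau\in[-1,1]$. Then $\tau^2(1-u)\notin[1,\infty)$. The number $a^2$ lies on the segment from $1$ to $1/u$, and this segment avoids $(-\infty,1/u_Q]$. Hence $\operatorname{Re}a>0$ and $a\notin(0,1-2/Q]$. So the integrand of \eqref{defb} is holomorphic in $u$ and continuous in $(u,\tau)$, which proves the first statement.

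At $u=1$ we have $a=1$. The Taylor coefficients of $g(a)$ and $a^{-\kappa}$ at $a=1$, and those of $\omega$ at $0$, are polynomials in $Q$. Also $\omega(0)=1/\sqrt3$. This proves the second statement.

For the third one, put $s=\sigma/a$. The left side of \eqref{push} becomes
\begin{equation}\label{sep}
\int_0^{3/2}\int_1^\infty g(a)\,a^{-\kappa-1}\sigma^\kappa\,\psi\bigl(P(\sigma)/a^2\bigr)\,da\,d\sigma .
\end{equation}
For fixed $\sigma$ we take $u=P(\sigma)/a^2$ as a new variable, so that $|da|=a\,du/(2u)$. We obtain
\[
\int_0^1\frac{\psi(u)}{2u}\int_{P(\sigma)\geq u}g(a)\,a^{-\kappa}\sigma^\kappa\,d\sigma\,du,\qquad a=\sqrt{P(\sigma)/u}.
\]
In the inner integral put $\sigma=\sigma(\tau\sqrt{1-u})$ with $-1\leq\tau\leq1$. Then $a$ is given by \eqref{defb}. It is even in $\tau$, so only the even part of $\sigma^\kappa\sigma'$ contributes.
\end{proof}

\begin{proposition}\label{laplace}
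There is a constant $C$ such that, as $x\to+\infty$,
\[
\int_1^\infty y(\lambda)^Qe^{x\lambda}\,d\lambda=4w\Bigl(\frac xQ\Bigr)^{2-Q/2}\int_{1/2}^1B(u)e^{wu}\,du+O\bigl(x^Ce^{w/2}\bigr).
\]
\end{proposition}

\begin{proof}
Put $\lambda=(xs/Q)^2$, so that $Q\zeta=2ws^3$ and $x\lambda=3ws^2$. By \eqref{rep}, the left side equals
\[
4w\Bigl(\frac xQ\Bigr)^{2-Q/2}\int_{Q/x}^\infty\int_1^\infty g(a)\,s^\kappa e^{w\Phi(a,s)}\,da\,ds .
\]
The region $\Phi\geq1/2$ is compact, and for large $x$ it lies in $s\geq Q/x$. By \eqref{push} it gives the main term.

On the rest of the domain we use that $g$ is bounded and that $\Phi$ is affine in $a$, with slope $-2s^3$. The integral in $a$ is then at most a constant times $w^{-1}s^{\kappa-3}\exp\bigl(w\min(1/2,P(s))\bigr)$. Since $P(s)\leq-s^2$ for $s\geq2$, integrating over $s\geq Q/x$ gives the error term.
\end{proof}

Applying Watson's lemma at $u=1$ leads to the second conclusion.

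\paragraph{Conclusion 2} For every real $Q>2$ there is a constant $C'_Q>0$ such that, as $x\to+\infty$,
\[
\int_1^\infty y(\lambda)^Qe^{x\lambda}\,d\lambda\ \sim\ C'_Q\,x^{(1-Q)/2}e^w\sum_{N\geq0}(-1)^N\,\Gamma(N+3/2)\,\beta_N(Q)\,w^{-N}.
\]

\section{Proof of Theorem \ref{main} when $Q$ is an integer}

Write $h=\sqrt Q\,r\,\xi$, where $\xi$ is uniform on the unit sphere of the hyperplane $\sum\xi_j=0$, and $r^2$ is an independent chi-squared variable with $Q-1$ degrees of freedom. By \eqref{wick},
\[
\mu_N(Q)=\frac{(Q-1)(Q+1)\cdots(Q+6N-3)}{(6N-1)!!}\ \E\Bigl[\Bigl(Q\bigl(\textstyle\sum_j\xi_j^3\bigr)^2\Bigr)^N\Bigr].
\]
The first factor lies between $1$ and a polynomial in $N$. So $\mu_N(Q)^{1/N}$ tends to the maximum of $Q(\sum\xi_j^3)^2$ on the sphere.

At a critical point of $\sum\xi_j^3$, all the coordinates satisfy one quadratic equation, so they take two values. If these have multiplicities $k$ and $Q-k$, then $\xi$ is proportional to a vector with $k$ entries equal to $Q-k$ and $Q-k$ entries equal to $-k$. For such a vector,
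\[
Q\Bigl(\sum_j\xi_j^3\Bigr)^2=\frac{Q^2}{k(Q-k)}-4 .
\]
This is largest for $k=1$, where it equals $(Q-2)^2/(Q-1)$. That number is less than $4$ for $2<Q<4+2\sqrt2$. \qed

\section{Proof of Theorem \ref{main} when $Q$ is not an integer}

\subsection{The generating function}

\begin{proposition}\label{gen}
For every real $Q>2$ we have $\beta_N(Q)=\varepsilon_N\,\mu_N(Q)$, where
\[
\varepsilon_N=\frac{\Gamma(3/2)\,(6N-1)!!}{\sqrt3\;\Gamma(N+3/2)\,(2N)!\;216^N}.
\]
The numbers $\varepsilon_N$ are positive and $\varepsilon_N^{1/N}\to1/4$.
\end{proposition}

\begin{proof}
For an integer $Q\geq3$, Conclusions 1 and 2 are two expansions of the same function. Dividing each series by its constant term and comparing coefficients gives the formula. Both sides are polynomials in $Q$, so it holds for all $Q>2$. The limit follows from Stirling's formula.
\end{proof}

\begin{remark}
For $N=1$, six of the fifteen pairings give the theta graph and the other nine have a bridge. So $\mu_1=\frac25(Q-1)(Q-2)$, and the proposition says that $\beta_1/\beta_0=(Q-1)(Q-2)/108$. One finds the same value by differentiating \eqref{defb} at $u=1$.
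\end{remark}

\subsection{The singularity at the origin}

The behavior of $b$ at $0$ is tied to the Taylor series of $y^Q$ by a Mellin transform. Put
\[
M(z)=\int_0^\infty\lambda^{z-1}y(\lambda)^Q\,d\lambda\qquad(\operatorname{Re}z>0).
\]

\begin{lemma}\label{mellin}
For all sufficiently large real $p$, and $z=3p+\kappa+2$, we have
\begin{equation}\label{mel}
\frac{M(z)}{\Gamma(z)}=\frac49\,Q^{-\kappa}(3Q^2)^{-p}\;\frac1{\Gamma(p+1)}\int_0^1u^pB(u)\,du .
\end{equation}
\end{lemma}

\begin{proof}
Put $m=2p+\kappa+1$ and $I=\int_1^\infty g(a)a^{-m}da$. As $g$ is bounded, all the integrals below converge absolutely for large $p$. We apply \eqref{push} to $\psi(u)=u^p$. In the form \eqref{sep} the variables separate, and Euler's Beta integral gives
\[
\int_0^1u^pB(u)\,du=I\int_0^{3/2}\sigma^{m-1}(3-2\sigma)^p\,d\sigma=\Bigl(\frac32\Bigr)^m3^p\,\frac{\Gamma(m)\Gamma(p+1)}{\Gamma(z)}\,I .
\]
Next we insert \eqref{rep} in $M(z)$ and use the variable $t=Q\zeta$. Since $\frac23(z-\frac Q4)=m-1$, we get
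\[
M(z)=\frac23\Bigl(\frac3{2Q}\Bigr)^{m-1}\int_1^\infty g(a)\int_0^\infty t^{m-1}e^{-at}\,dt\,da=\frac23\Bigl(\frac3{2Q}\Bigr)^{m-1}\Gamma(m)\,I .
\]
Eliminating $\Gamma(m)I$ gives \eqref{mel}.
\end{proof}

\begin{proposition}\label{sing}
If $Q>2$ is not an integer, the Taylor series of $b$ at $u=1$ has radius of convergence at most $1$.
\end{proposition}

\begin{proof}
Suppose that the radius is larger than $1$. Since $b$ is analytic on $(0,1]$, it agrees there with its Taylor series. So for some $0<\delta<1$ we can write $B(u)=\sum_{j\geq0}c_ju^j$ on $(0,\delta]$, with $\sum|c_j|\delta^j<\infty$. Then
\[
\frac1{\Gamma(p+1)}\int_0^1u^pB(u)\,du=\frac1{\Gamma(p+1)}\Bigl(\int_\delta^1u^pB(u)\,du+\sum_{j\geq0}\frac{c_j\,\delta^{p+j+1}}{p+j+1}\Bigr).
\]
The right side is an entire function of $p$. For real $p<0$ we have
\[
\frac1{|\Gamma(p+1)|}=\frac{\Gamma(-p)\,|\sin\pi p|}\pi\qquad\text{and}\qquad|\sin\pi p|\leq\pi\,|p+j+1| .
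\]
So this entire function is bounded by a constant times $\delta^p\,\Gamma(-p)$ on the negative real axis.

The function $f=y^Q$ is analytic at $0$ and decreases rapidly at $+\infty$. Hence $M$ extends meromorphically to $\C$, and its only possible poles are simple ones at $z=-n$, $n\geq0$, with residue $f^{(n)}(0)/n!$. Therefore $M(z)/\Gamma(z)$ is entire and takes the value $(-1)^nf^{(n)}(0)$ at $z=-n$.

It follows that \eqref{mel} is an identity between entire functions. Evaluating it at $z=-n$ gives, for some constant $C$ and all large $n$,
\[
|f^{(n)}(0)|\leq C^{\,n}\,\Gamma\Bigl(\frac{n+\kappa+2}3\Bigr).
\]
So the Taylor series of $f$ at $0$ defines an entire function. By analytic continuation, this function equals $y^Q$ on $(\lambda_1,\infty)$. But $y$ has a simple zero at $\lambda_1$, so the entire function would vanish there to order exactly $Q$. This is impossible, as $Q$ is not an integer.
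\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main} when $Q$ is not an integer}]
The condition $2<Q<4+2\sqrt2$ gives $u_Q>2$. By Proposition \ref{propb}, the function $b$ is then holomorphic in the disc $|u-1|<1$ and in a neighborhood of $u=2$. With Propositions \ref{gen} and \ref{sing}, this shows that the series
\[
b(u)=\sum_{N\geq0}\varepsilon_N\,\mu_N(Q)\,(u-1)^N
\]
has radius of convergence exactly $1$. As $\varepsilon_N^{1/N}\to1/4$, we get $\limsup|\mu_N(Q)|^{1/N}=4$.

If $\mu_N(Q)$ were nonnegative for all large $N$, Pringsheim's theorem would make $u=2$ a singular point of the series. Since it is a regular point, $\mu_N(Q)<0$ for infinitely many $N$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor1}}]
By Theorem \ref{main} some cubic graph has $F(G,Q)<0$. Choose one with as few vertices as possible. By Section \ref{review} it is connected and bridgeless.

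Suppose that $G$ has an edge cut of size two. After suppressing their vertex of degree two, the graphs $G_1$ and $G_2$ of Section \ref{review} are cubic and smaller than $G$. One of them has negative flow polynomial at $Q$, which contradicts minimality. So $G$ is $3$-edge-connected. It is not the theta graph, whose flow polynomial $(Q-1)(Q-2)$ is positive. Hence $G$ is simple and $3$-connected.

For the last statement, take $Q$ slightly below $6$, slightly above $6$, or slightly below $4+2\sqrt2$. Since $F(G,6)>0$ and $F(G,7)>0$, the intermediate value theorem gives the three roots.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor2}}]
In view of the results of Wakelin and Thomassen, it suffices to find a flow root in every open interval $J\subset(2,4+2\sqrt2)$. We use parallel connections of two-terminal graphs, a method familiar from \cite{Thomassen,Sokal,OP}.

Let $L$ be a graph with two distinct marked vertices $v,v'$, and let $Q\geq2$ be an integer. Sum the product in \eqref{potts} over the colorings of $L$ which give $v$ and $v'$ prescribed equal colors, and multiply by $Q^{2-|V(L)|}$. Call the result $Z^=_L$. Define $Z^{\neq}_L$ in the same way with prescribed distinct colors. Let $L^0$ be obtained from $L$ by identifying $v$ and $v'$, and $L^+$ by adding an edge $vv'$. By \eqref{potts},
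\begin{equation}\label{two}
F(L^0,Q)=Z^=_L,\qquad F(L^+,Q)=\frac{Q-1}Q\bigl(Z^=_L-Z^{\neq}_L\bigr).
\end{equation}
Thus $Z^=_L$ and $Z^{\neq}_L$ extend to rational functions of $Q$ with no pole in $(1,\infty)$. They are multiplicative under parallel connection. For a single edge they equal $Q-1$ and $-1$.

Choose a transcendental number $Q_0\in J$. By Corollary \ref{cor1} there is a graph $G$ with $F(G,Q_0)<0$, and we take one with as few edges as possible. It is bridgeless and loopless, and it has an edge $vv'$. Let $L$ be $G$ with this edge deleted, so that $L^+=G$.

The graph $L^0$ is bridgeless and has fewer edges than $G$. So $Z^=_L(Q_0)$ is nonzero by transcendence and nonnegative by minimality. By \eqref{two}, after shrinking $J$ around $Q_0$ we have $Z^{\neq}_L>Z^=_L>0$ on $J$. Consider the positive function
\[
\varphi(Q)=\frac{\log\bigl(Z^{\neq}_L/Z^=_L\bigr)}{\log(Q-1)}\qquad(Q\in J).
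\]
If $\varphi$ were equal to a constant $c>0$, then $Z^{\neq}_L=(Q-1)^cZ^=_L$ would hold for all $Q>1$ by analyticity. Then $F(G,Q)$ would be negative for large $Q$, which is false. So there are $Q_1,Q_2\in J$ and positive integers $i,j$ with $\varphi(Q_1)<2j/i<\varphi(Q_2)$.

Let $G'$ consist of $i$ copies of $L$ and $2j+1$ edges, all connected in parallel. By \eqref{two},
\[
F(G',Q)=\frac{Q-1}Q\Bigl((Q-1)^{2j}\bigl(Z^=_L\bigr)^i-\bigl(Z^{\neq}_L\bigr)^i\Bigr).
\]
This is positive at $Q_1$ and negative at $Q_2$. So $G'$ is bridgeless and has a flow root in $J$.
\end{proof}

\section{Comparison with the results of \cite{JS1}}

\subsection{Review of the results of Jacobsen and Salas}

Jacobsen and Salas work with the generalized Petersen graphs $G(nk,k)$. For fixed $k$ these form strips of bounded width, and their flow polynomials can be obtained by computer from transfer matrices. They find that $G(119,7)$ has real flow roots near $5.00002$ and $5.16534$. They also show that the real flow roots of the graphs $G(7n,7)$ accumulate at $5$, and at a point close to $5.23526$, as $n\to\infty$.

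\subsection{Comparison with Corollaries \ref{cor1} and \ref{cor2}}

Corollary \ref{cor2} shows that every point of $[5,4+2\sqrt2]$ is an accumulation point of real flow roots. Corollary \ref{cor1} also gives proofs, free of machine computation, that the conjectures of Welsh and of Haggard, Pearce and Royle are false. On the other hand, the graphs of \cite{JS1} are explicit, whereas ours come from an average and we give no bound on their size.

The number $4+2\sqrt2$ is where the growth rate $(Q-2)^2/(Q-1)$, seen at the integers, overtakes the rate $4$ coming from the kernel terms. Beyond it we have $u_Q<2$, and our argument no longer applies. We do not know whether $4+2\sqrt2$ is the supremum of the real flow roots. In particular, we do not settle the question, raised in \cite{Jackson}, of whether this supremum is finite.

\begin{thebibliography}{99}

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 9: Airy and related functions.

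\bibitem{Dong} F. Dong, A survey on the study of real zeros of flow polynomials, \emph{J. Graph Theory} 92 (2019).

\bibitem{HPR} G. Haggard, D. J. Pearce and G. Royle, Computing Tutte polynomials, \emph{ACM Trans. Math. Software} 37 (2010).

\bibitem{HRW} A. Houghton, J. S. Reeve and D. J. Wallace, High-order behavior in $\varphi^3$ field theories and the percolation problem, \emph{Phys. Rev. B} 17 (1978).

\bibitem{Jackson} B. Jackson, Zeros of chromatic and flow polynomials of graphs, \emph{J. Geom.} 76 (2003); arXiv:math/0205047.

\bibitem{JS1} J. L. Jacobsen and J. Salas, Is the five-flow conjecture almost false?, \emph{J. Combin. Theory Ser. B} 103 (2013).

\bibitem{JS2} J. L. Jacobsen and J. Salas, A generalized Beraha conjecture for non-planar graphs, arXiv:1303.5210.

\bibitem{Mactabi} R. Mactabi, Planar disk filters and real chromatic roots at Beraha numbers, arXiv:2610.23989.

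\bibitem{OP} S. Ok and T. J. Perrett, Density of real zeros of the Tutte polynomial, \emph{Combin. Probab. Comput.} 27 (2018).

\bibitem{Saleur} H. Saleur, Zeroes of chromatic polynomials: a new approach to Beraha conjecture using quantum groups, \emph{Comm. Math. Phys.} 132 (1990).

\bibitem{San} R. Santharoubane, Action of $\mathrm{M}(0,2n)$ on some kernel spaces coming from $\mathrm{SU}(2)$-TQFT, arXiv:1606.02568.

\bibitem{Seymour} P. D. Seymour, Nowhere-zero 6-flows, \emph{J. Combin. Theory Ser. B} 30 (1981).

\bibitem{Sokal} A. D. Sokal, Chromatic roots are dense in the whole complex plane, \emph{Combin. Probab. Comput.} 13 (2004).

\bibitem{Thomassen} C. Thomassen, The zero-free intervals for chromatic polynomials of graphs, \emph{Combin. Probab. Comput.} 6 (1997).

\bibitem{ZW} R. K. P. Zia and D. J. Wallace, Critical behaviour of the continuous $n$-component Potts model, \emph{J. Phys. A} 8 (1975).

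\end{thebibliography}

\end{document}
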